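\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}^x_{\fg}}
\newcommand{\X}{\mathcal{X}^{\mathrm{uf}}_{\fg,\Sigma}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\core}{\mathsf{C}}
\newcommand{\tri}{\triangle}
\newcommand{\hol}{\mathrm{hol}}
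\newcommand{\bj}{\mathbf{j}}

\title[Real unbounded laminations in rank two]{Real unbounded laminations in rank two\\ and their shear coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi and Kano identified the rational tropical points of the cluster $\mathcal{X}$-variety of the pair $(\fsl_3,\Sigma)$ with weighted signed webs, and left open the description of the real points by geometric objects. We give such a description for $\fsl_3$, $\fsp_4$ and $\fg_2$ at once, on marked surfaces with boundary and punctures. A real unbounded lamination consists of finitely many flat surfaces, a measured lamination with values in the Weyl chamber, and a tag at each puncture. No moves are imposed. We define shear coordinates by an explicit formula, and prove that they give a mapping class group equivariant bijection onto the real tropical cluster variety.
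\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
To a marked surface $\Sigma$ and a simple Lie algebra $\fg$, Fock--Goncharov \cite{FG06} and Goncharov--Shen \cite{GS19} attach a cluster variety $\X$, birational to a moduli space of framed local systems. For $\fg=\fsl_2$ its tropical points are familiar objects. The rational ones are weighted multicurves, the real ones are measured laminations, and the cluster coordinates are Thurston's shears \cite{FG07}.

For $\fg=\fsl_3$, Ishibashi--Kano \cite[Theorem 1]{IK22} identified the rational tropical points with weighted signed webs modulo local moves; see also \cite{IK24}. Their work followed that of Douglas--Sun \cite{DS} and Kim \cite{Kim} on bounded laminations. They define a real lamination by a Cauchy sequence of rational ones, and point out in \cite[Section 1.5]{IK22} that a geometric description is lacking. Since then, Ishibashi--Sun--Yuasa \cite{ISY} have parametrized rational bounded $\fsp_4$-laminations, and Early--Lam \cite{EL} have represented the integral points of the positive tropical Grassmannian of $3$-planes by CAT(0) planar graphs. In another direction, Le \cite{Le16} describes tropical points by equivalence classes of configurations in affine buildings.

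We extend the parametrization of Ishibashi--Kano in two ways: from rational to real points, and from $\fsl_3$ to every simple Lie algebra of rank two.

\subsection{A geometric model for the real tropical space}
Let $\fg$ be $\fsl_3$, $\fsp_4$ or $\fg_2$, with Coxeter number $h=3,4,6$ respectively. Let $\fa$ be its Cartan plane, $W$ the Weyl group and $\fa_+$ the closed dominant chamber. A \emph{real unbounded $\fg$-lamination} (Definition \ref{def:lamination}) has three ingredients:
\begin{itemize}
\item finitely many disjoint subsurfaces, each with a non-positively curved flat structure modelled on $(\fa,W)$;
\item an $\fa_+$-valued measured lamination on their complement;
\item at each puncture, an element of the $W$-orbit of the vector length around it.
\end{itemize}
These data are taken up to isotopy and nothing else. Let $\cL(\Sigma,\bR)$ be the set they form. For an ideal triangulation $\tri$ we define $h-2$ coordinates for each triangle and two for each interior edge (Definition \ref{def:shear}).

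\begin{introthm}[Theorem \ref{thm:main} and Proposition \ref{prop:rational}]\label{intro:main}
Let $\fg$ be a simple Lie algebra of rank two, and $\Sigma$ a marked surface as in Section \ref{subsec:surface}. For every ideal triangulation $\tri$, the shear coordinates give a bijection
\[
\sfx_\tri:\cL(\Sigma,\bR)\xrightarrow{\sim}\bR^{(h-2)|t(\tri)|+2|e_{\mathrm{int}}(\tri)|}.
\]
These are the coordinate expressions of a single bijection
\[
\sfx_\bullet:\cL(\Sigma,\bR)\xrightarrow{\sim}\X(\bR^T),
\]
equivariant under the mapping class group $MC(\Sigma)$. The rational (resp.\ integral) laminations correspond to the rational (resp.\ integral) tropical points.
\end{introthm}

In particular, each cluster chart is a global coordinate system on $\cL(\Sigma,\bR)$, and two such systems are related by tropical mutations. As far as we know, the theorem is new for $\fsp_4$ and $\fg_2$ even over $\bQ$.

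\subsection{Relation to buildings and mixed structures}
A lamination has a \emph{dual space}, which plays the role of the $\bR$-tree dual to a measured lamination and carries an $\fa_+$-valued distance. The proof of Theorem \ref{intro:main} places this space in the building $\cI$ of the adjoint group over the field $K$ of real Hahn series.

\begin{introthm}[Proposition \ref{prop:embedding} and Theorem \ref{thm:main}]\label{intro:building}
Take any positive $K$-point of $\X$, and let $L$ be the lamination corresponding to its tropicalization. The dual space of $L$ embeds in $\cI$, equivariantly for the holonomy and preserving the $\fa_+$-valued distance.
\end{introthm}

The closest earlier result is due to Parreau \cite{Par15}. For $\fsl_3$ she constructs such invariant complexes, partly flat and partly tree-like, when the Fock--Goncharov parameters lie in a certain open cone. Mixed structures were introduced by Duchin--Leininger--Rafi \cite{DLR}. Chamber-valued ones appear for $\fsl_2\oplus\fsl_2$ in \cite{BIPP}, and cubic differentials are related to degenerations of $SL_3$-representations in \cite{OT,LTW}. Finsler metrics on the flat surfaces in question are studied in \cite{PS}. Note that length spectra, which are central to those works, cannot serve as coordinates here. A polygon has no essential loops, and for $\fsl_3$ the two orientations of a separating loop give the same vector length to every closed curve.

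Several of our tools have known ancestors. Discs dual to webs were placed in buildings by Fontaine--Kamnitzer--Kuperberg \cite{FKK}. Lemma \ref{lem:plane} is a real analogue of the growth algorithm of Khovanov--Kuperberg \cite{KK}. The formula \eqref{eq:m} is a tropical form of the iterated integrals of the geometric path model \cite{BBO,Chh}. Split triangulations are used as in \cite{DS,IK22}, and our tracks are modelled on the travelers of those papers.

\subsection{Future directions: rank at least three}
We prove nothing in rank at least three. Our model needs no moves because a loop in a two-dimensional building has a unique filling (Lemma \ref{lem:cycle}), and this fails in higher dimensions.

\subsection*{Organization of the paper}
\begin{description}
\item[Main part (Sections \ref{sec:lam} and \ref{sec:shear})] Section \ref{sec:lam} defines the laminations and their dual spaces. Section \ref{sec:shear} defines the coordinates and reconstructs a lamination from them.
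\item[Deferred proofs (Section \ref{sec:proofs})] Five statements of Section \ref{sec:shear} are proved here. No proof uses a result of Section \ref{sec:shear} stated after the one being proved.
\end{description}
Appendix \ref{sec:app} fixes notation and states the known facts (P1)--(P4) on positivity and (B1)--(B3) on buildings that we use.

\section{Real unbounded $\fg$-laminations}\label{sec:lam}

\subsection{Marked surfaces and their curves}\label{subsec:surface}
Let $\Sigma$ be a compact connected oriented surface with a non-empty finite set of marked points. These are \emph{punctures} in the interior and \emph{special points} on the boundary. Our assumptions are those of \cite{IK22}: every boundary component carries a special point, $\Sigma$ has an ideal triangulation, and $\Sigma$ is not a once-punctured monogon. We write $t(\tri)$ and $e_{\mathrm{int}}(\tri)$ for the triangles and interior edges of a triangulation $\tri$.

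Remove an open disc around each puncture to get a compact surface $\Sigma^\circ$. The new boundary circles, with the boundary orientation, are the \emph{holes}. Put $\Gamma=\pi_1(\Sigma^\circ)$, and let $\partial^*$ be $\partial\Sigma^\circ$ minus the special points. A component of the preimage of $\partial^*$ in the universal cover is a \emph{boundary line}; it is a \emph{hole line} if it covers a hole. The lifted special points and the hole lines form a cyclically ordered set $F$.

A \emph{curve} is a non-contractible simple loop, or a simple arc with ends on $\partial^*$ which cannot be homotoped into $\partial^*$. It is \emph{peripheral} if it is parallel to a hole or cuts off a disc with a single special point. A lifted curve divides $F$ into two non-empty intervals, where a hole line that it meets is counted on the side of its forward end. This division determines the lifted curve up to isotopy. The same holds for leaves of measured laminations.

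\subsection{Flat pieces and laminations}
Give $\fa$ a $W$-invariant Euclidean metric. Let $\alpha_1,\alpha_2$ be the simple roots and put $\ell=\alpha_1+\alpha_2$. For $v\in\fa$, let $v^+$ be the dominant element of $Wv$ and put $v^*=-w_0v$. We write $\leq$ for the dominance order on $\fa$. A path in $\fa$ is \emph{increasing} if $\alpha_1$ and $\alpha_2$ are both non-decreasing along it.

A \emph{Weyl surface} is a Euclidean cone surface with polygonal boundary, together with an atlas of isometric charts into $\fa$, defined off finitely many points, whose transitions lie in $W\ltimes\fa$. A segment with displacement $v$ in a chart has \emph{vector length} $v^+$. This extends additively to polygonal paths. The segment is a \emph{wall segment} if $v$ is annihilated by a root.

\begin{dfn}\label{def:piece}
Let $R\subset\Sigma^\circ$ be a compact connected subsurface which avoids the special points and whose frontier consists of curves, possibly peripheral. Let $\widehat R$ be obtained by collapsing each frontier component to a point, called a \emph{node}. A \emph{flat piece} is such an $R$ with a structure of Weyl surface on $\widehat R$ such that:
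\begin{enumerate}
\item the angle at an interior point other than a node is at least $2\pi$;
\item $\partial\widehat R$ consists of wall segments, and the angle at a boundary point other than a node is at least $\pi$;
\item every component of $\partial\widehat R$ contains a node or a point of angle greater than $\pi$.
\end{enumerate}
\end{dfn}

An \emph{$\fa_+$-measured lamination} $\mu$ is a lamination made of finitely many arcs and a compact geodesic lamination, with no peripheral leaves, together with an $\fa_+$-valued transverse measure of full support. The measure is defined on oriented transversals, and reversing the orientation applies $*$.

\begin{dfn}[real unbounded $\fg$-laminations]\label{def:lamination}
Consider finitely many disjoint flat pieces and an $\fa_+$-measured lamination $\mu$ disjoint from them, up to isotopy. For a puncture $p$, let $\lambda_p\in\fa_+$ be the vector length of its hole, that is, the sum of the contributions of the pieces and of $\mu$. A \emph{real unbounded $\fg$-lamination} consists of these data and a \emph{tag} $\tau_p\in W\lambda_p$ for every puncture. It is \emph{untwisted} if $\tau_p=\lambda_p$ for all $p$.
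\end{dfn}

For $\Lambda=\bZ$ or $\bQ$, let $\fa_\Lambda=\{v\mid\alpha_1(v),\alpha_2(v)\in\Lambda\}$. A lamination is \emph{integral}, respectively \emph{rational}, if $\mu$ is a multicurve with weights in $\fa_\Lambda$ and each piece has an atlas with transitions in $W\ltimes\fa_\Lambda$ in which all nodes, cone points and corners lie in $\fa_\Lambda$.

\begin{ex}
(1) Let $\fg=\fsl_3$ and let $\Sigma$ be a triangle. By Gauss--Bonnet, a non-empty lamination is a single equilateral triangle. There are two kinds, each of arbitrary size, so the laminations form a line.

(2) The rotations in $W$ form a cyclic group of order $h$, so a closed oriented Weyl surface amounts to a meromorphic $h$-differential. Suppose $\partial\Sigma=\emptyset$. A complex structure on $\Sigma$ and a non-zero $h$-differential, with poles only at the punctures and of order less than $h$, define a lamination with one piece.
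\end{ex}

\subsection{The dual space}\label{subsec:dual}
Thicken $\mu$ to a partial measured foliation avoiding the pieces. A compact leaf of weight $v$ becomes a band, whose transversal is modelled on any increasing path from $0$ to $v$. Measure paths in the universal cover by the flat metric in the pieces, by $\ell\circ\mu$ across the foliation, and by zero elsewhere. The associated metric space $X$ is the \emph{dual space}.

It has the tree-graded structure usual for duals of mixed structures (cf.\ \cite{BIPP}). Each lift of a flat piece $R$ gives a subspace $P\subset X$, again called a piece. It is the completed universal cover of $\widehat R$ minus its nodes, and is CAT(0) by the angle conditions. A piece has no cut point and meets the rest of $X$ only at its nodes. Two points which lie in no common piece are separated by a third point. Thus $X$ is uniquely geodesic. Let $d(p,q)\in\fa_+$ be the vector length of the geodesic $[p,q]$.

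A boundary line crosses each leaf and each frontier component at most once, and has angles at least $\pi$ in the pieces. Its image in $X$ is therefore a geodesic or a point. If $z\in F$ is a special point or a hole line with $\lambda=0$, its image is a point $v_z$.

If $z$ is a hole line with $\lambda\neq0$, then $v_z$ will denote a point sufficiently far along it. Every period of this line contains a cut point of $X$ or an angle of at least $\pi+\pi/h$. A geodesic heading for a distant point of the line must pass through the cut points on the way, and by Gauss--Bonnet it can bypass only boundedly many such angles. Hence, for finitely many elements of $F$, the geodesics between the points $v_z$ merge with the hole lines at fixed places. Moving $v_z$ further only lengthens a common tail.

Finally, put $\beta_z=-d(\,\cdot\,,v_z)$. We regard this function as defined up to an additive constant.

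\section{Shear coordinates}\label{sec:shear}

\subsection{Diagrams on polygons}
We use the building $\cI$, its vector distance $d$, its Busemann maps $b_x$ and the apartments $A(x,y)$ of Appendix \ref{sec:app}. A path is \emph{monotone} if its vector length equals the vector distance between its ends.

\begin{dfn}
A \emph{diagram} $D$ is a finite contractible planar complex with $n\geq3$ rays of direction $\rho^\vee$ attached to its outside. It is made of polygons, which form Weyl surfaces with interior angles at least $2\pi$, and of arcs modelled on increasing paths. It is \emph{geodesic} if its $n$ sides, from each ray to the next, are geodesics.

A \emph{realization} of $D$ by a tuple of flags $\xi=(\xi_1,\dots,\xi_n)$ is a map $f:D\to\cI$ which is piecewise a chart into apartments on the polygons, preserves $d$, and sends the $k$-th ray towards the interior of the chamber $\xi_k$.
\end{dfn}

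Here $d$ on $D$ is again the vector length of the geodesic. By a \emph{chain} in $\cI$ we mean a finite sum modulo $2$ of convex polygons, possibly unbounded, each lying in an apartment. Chains are taken up to subdivision.

\begin{lem}\label{lem:cycle}
A chain with zero boundary, whose support has finitely many points at infinity, is zero.
\end{lem}

\begin{proof}
At each point of the support, the link of the support contains a cycle. Open balls of radius $\pi$ in a link of $\cI$ are trees by (B1). So this cycle contains a direction at angle $\pi$ from any given one, and geodesics can be prolonged indefinitely within the support. The directions at an interior point of a polygon then give infinitely many points at infinity.
\end{proof}

\begin{thm}[Proof in Section \ref{subsec:planes}]\label{thm:realization}
\begin{enumerate}
\item For every diagram $D$ there is a positive tuple $\xi$ such that every positive tuple with the same tropicalization as $\xi$ realizes $D$.
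\item Every positive tuple realizes a geodesic diagram.
\end{enumerate}
\end{thm}

For a path $\pi:[0,1]\to\fa$ and a word $\bj=(j_1,\dots,j_k)$ in the letters $1,2$, put
\begin{equation}\label{eq:m}
m_{\bj}(\pi)=\max_{r_1\leq\dots\leq r_k}\ \sum_{l=1}^k\alpha_{j_l}(\pi(r_l)).
\end{equation}
Let $\Delta$ be one of the minors $\chi_1,\chi_2,\Delta_1,\dots,\Delta_h$ of (P2), and $J(\Delta)$ its finite set of words. Put $m_\Delta=\max_{\bj\in J(\Delta)}m_\bj$. In particular, $m_{\chi_i}=m_i$ is the maximum of $\alpha_i$ along the path.

\begin{prop}[Proof in Section \ref{subsec:path}]\label{prop:path}
Let $(x,y,z)=(B^+,B^-,uB^-)$ with $u\in U_{>0}$. Let $\gamma$ be a path in $A(y,z)$, increasing towards $z$, from a point of $A(x,y)$ to a point of $A(x,z)$. Then
\[
\deg\Delta(u)=m_\Delta(b_x\circ\gamma).
\]
\end{prop}

A \emph{lens} in an apartment is the region between two increasing paths which coincide except where they bound finitely many polygonal discs.

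\begin{lem}\label{lem:consequences}
Let $f$ be a realization of a geodesic diagram $D$ by a positive tuple $\xi$.
\begin{enumerate}
\item The tropicalization of $\xi$ is determined by $D$, and $f$ is determined by $D$ and $\xi$.
\item If $\xi$ realizes another geodesic diagram $D'$, then the images of the polygons of $D$ and of $D'$ agree outside the apartments $A(\xi_k,\xi_{k+1})$.
\item Each intersection $f(D)\cap A(\xi_k,\xi_l)$ is a lens.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (B2), $b_{\xi_k}\circ f$ equals $-d(\,\cdot\,,r)$ up to a constant, for $r$ far on the $k$-th ray. Also, the geodesic between two rays is sent to an increasing path in the apartment of the two flags. So Proposition \ref{prop:path} and (P2) determine the tropicalization. Given $\xi$, the case $\Delta=\chi_i$ determines the constants, and hence $f$ on the sides. Lemma \ref{lem:cycle} then determines the image of $f$. An isometry of $D$ fixing the sides is the identity.

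(2) The sum of the two chains has as boundary a sum of closed polygons, one in each $A(\xi_k,\xi_{k+1})$. Fill these in their apartments and apply Lemma \ref{lem:cycle}.

(3) Suppose $f(p)$ lies in the apartment. By (B2), the geodesics from $p$ to the two rays form an increasing path in it. So the intersection is a union of bi-infinite increasing paths, and contains their two envelopes. These differ only within the polygons of $D$, where the intersection is polyhedral. By Lemma \ref{lem:cycle}, the region between them lies in $f(D)$.
\end{proof}

\subsection{Definition of the shear coordinates}
Let $L$ be an untwisted lamination with dual space $X$. For $x,y,z\in F$ in cyclic order, let $m_\Delta(x;y,z)$ be the value of $m_\Delta$ on the path $\beta_x|_{[v_y,v_z]}$. Along a tail or across a band, this path is increasing or decreasing. So these numbers depend on none of the choices in Section \ref{subsec:dual}, apart from the additive constant in $\beta_x$.

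\begin{dfn}[shear coordinates]\label{def:shear}
Choose a corner of each triangle of $\tri$ and an end of each interior edge.
\begin{enumerate}
\item Lift a triangle to $(x,y,z)$, with the chosen corner at $x$. Normalize $\beta_x$ so that $m_{\Delta_1}(x;y,z)=m_{\Delta_2}(x;y,z)=0$. The \emph{face coordinates} are $m_{\Delta_k}(x;y,z)$ for $3\leq k\leq h$.
\item Lift an interior edge to $(x,y)$, with the chosen end at $x$ and adjacent triangles $(x,w,y)$ and $(x,y,z)$. The \emph{edge coordinates} are $m_i(x;y,z)-m_i(x;w,y)$ for $i=1,2$.
\end{enumerate}
We write $\sfx_\tri(L)$ for the resulting vector.
\end{dfn}

\begin{prop}\label{prop:embedding}
The vectors $\sfx_\tri(L)$ are the coordinates, in the charts of \textup{(P3)}, of a single point $\sfx_\bullet(L)\in\X(\bR^T)$. Its Casimirs are the $\lambda_p$. For every positive lift $(\hol,\xi)$ of this point there is an equivariant map $f:X\to\cI$ which preserves $d$ and satisfies $b_{\xi(z)}\circ f=\beta_z$ up to a constant, for all $z\in F$.
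\end{prop}

\begin{proof}
Let $F'\subset F$ be finite with at least three elements. Take the geodesics between consecutive points $v_z$, $z\in F'$, together with the regions they enclose. This is the convex hull of these points. Attaching a ray at each $v_z$ gives a geodesic diagram $D(F')$. By Theorem \ref{thm:realization} and Lemma \ref{lem:consequences}, it defines a tropical configuration indexed by $F'$, which Proposition \ref{prop:path} computes.

If $F'\subset F''$, then $D(F')$ is convex in $D(F'')$, so realizations restrict. The configurations are therefore compatible with restriction, and they are $\Gamma$-invariant. By (P3) they define $\sfx_\bullet(L)$, with the stated coordinates.

Each $\xi|_{F'}$ realizes $D(F')$. By the uniqueness argument in Lemma \ref{lem:consequences}(1), these realizations agree on the hulls and combine equivariantly. It remains to see that the hulls cover $X$. Their union is convex and invariant, and contains the boundary lines. It contains the nodes and all points outside the pieces, because leaves and frontier components divide $F$.

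Suppose that its closure misses a point $p$ of a piece. Prolong the shortest geodesic from the closure to $p$. It never meets a node or the boundary, so it continues forever and gets arbitrarily far from the closure. This contradicts the compactness of $\widehat R$. So the union is dense in each piece, and contains it by convexity.

Finally, the generator which moves a hole line $z$ forward adds $\lambda_p$ to $\beta_z$. This gives the Casimirs.
\end{proof}

Let $\mathcal{X}_+\subset\X(\bR^T)$ be the set of points whose Casimirs are all dominant. Recall the action of one copy of $W$ for each puncture (P4).

\begin{lem}\label{lem:Weyl}
If $\sfx\in\mathcal{X}_+$ has Casimir $\lambda_p$ at $p$, then the stabilizer of $\lambda_p$ in $W$ fixes $\sfx$.
\end{lem}

\begin{proof}
The stabilizer is generated by the simple reflections $s_i$ with $\alpha_i(\lambda_p)=0$. Choose a lift whose cluster coordinates are powers of $t$. By (P4), $\alpha_i$ takes the value $1$ on the monodromy at $p$. So the monodromy acts by a translation on the projective line of flags $i$-adjacent to the framing flag. This translation is a sum of positive numbers $\chi_i(u)$, one for each corner at $p$. Hence the framing flag is the only fixed point, and $s_i$ fixes the lift.
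\end{proof}

For a lamination $L$ with tags $\tau_p=w_p\lambda_p$ and underlying untwisted lamination $L_0$, we put
\[
\sfx_\bullet(L)=\Big(\prod_pw_p\Big)\cdot\sfx_\bullet(L_0),
\]
and let $\sfx_\tri(L)$ be the coordinates of this point. This is well defined by Lemma \ref{lem:Weyl}.

\subsection{Reconstruction}\label{subsec:reconstruction}
Fix $\sfx\in\mathcal{X}_+$ and a positive lift $(\hol,\xi)$. Lift $\tri$ to the universal cover, and write $z$ also for the flag $\xi(z)$. An edge $E=(y,z)$ has the apartment $A_E=A(y,z)$. By (B3), the apartments of the two sides of a triangle $T$ at $z$ meet in a sector $S_{z,T}$ pointing to $z$.

\begin{lem}[Proof in Section \ref{subsec:cores}]\label{lem:core}
One can assign equivariantly to each triangle $T$ a \emph{core} $\core_T\subset\cI$, which is a point or a polygonal disc, with the following properties.
\begin{enumerate}
\item With rays attached at the apexes of the three sectors, $\core_T$ is a realized geodesic diagram. For each side $E$ of $T$, it meets $A_E$ exactly in an increasing path $\sigma_{E,T}$ joining two apexes.
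\item For each $p\in\cI$, the edges $E$ with $p\in A_E$ form a connected subset of the dual tree.
\item The interiors of the cores are pairwise disjoint and meet no $A_E$.
\end{enumerate}
\end{lem}

Orient $E$ from $y$ to $z$, and draw $A_E$ with horizontal coordinate $\alpha_1\circ b_z$ and vertical coordinate $\alpha_2\circ b_z$. Then $S_{z,T}$ is an upper right quadrant and $S_{y,T}$ is a lower left quadrant. The complement of $S_{y,T}\cup\sigma_{E,T}\cup S_{z,T}$ has two components. Call the lower right one \emph{positive} and the other \emph{negative}. Below, a \emph{generic} point is one outside a suitable countable union of lines.

For generic $p\in A_E$, the edges whose apartments contain $p$ form a path in the dual tree, the \emph{run} of $p$. Orient these edges from one side of the path to the other. Their coordinates then differ by translations, so signs can be compared along the run. An end of the run is \emph{decided} if it terminates in a triangle, rather than on the boundary or at infinity. It then has the sign of the component containing $p$. We call $p$ \emph{crossing} if both ends are decided, with opposite signs.

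\begin{lem}[Proof in Section \ref{subsec:finite}]\label{lem:finite}
The crossing points of each $A_E$ form a bounded set, and their runs have bounded length.
\end{lem}

We now build a lamination in three steps.

\smallskip\noindent\textbf{Step 1: paths.}
Let $E$ be a side of $T$. Give a generic $p\in A_E$ the sign of the nearest decided end of its run, resolving a tie in favour of the end on the side of $T$. If neither end is decided, give it a sign which depends only on the run and is chosen equivariantly.

Moving $p$ to the right or downwards cannot change $+$ to $-$. To see this, let $\epsilon_k(p)\in\{-,0,+\}$ be the sign of the end on the side of $T$ if it is decided within $k$ triangles, and $0$ otherwise. Define $\epsilon'_k$ likewise for the other end. Two points related by such a move cannot lie in opposite quadrants. By induction on $k$, each $\epsilon_k$ and $\epsilon_k'$ is therefore non-decreasing under the move. So is the first non-zero term of $\epsilon_1,\epsilon_1',\epsilon_2,\epsilon_2',\dots$. If all terms vanish for both points, the two points have the same run.

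The two signs are thus separated by a bi-infinite increasing path $\gamma_{E,T}\subset A_E$. It consists of $\sigma_{E,T}$ and one half-infinite path in each of the two sectors.

\smallskip\noindent\textbf{Step 2: tiles.}
The pairs $(E,T)$ along a run are linearly ordered. The sign of a non-crossing point is the same for all of them. The sign of a crossing point changes exactly once, between the two middle pairs.

By Lemma \ref{lem:finite}, the two paths $\gamma_{E,T},\gamma_{E,T'}$ of an interior edge therefore bound a lens. So do the parts of $\gamma_{E,T},\gamma_{E',T}$ in their common sector. We call the discs of these lenses, and the cores other than points, the \emph{tiles}. There are finitely many modulo $\Gamma$. Lemma \ref{lem:core} gives the following property.
\begin{quote}
$(*)$ The interiors of the tiles are pairwise disjoint in $\cI$. A generic point of $A_E$ which lies in a tile is crossing.
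\end{quote}

Split each interior edge into a strip, and divide each triangle into a central hexagon and three half-strips. Map the hexagon onto the core, collapsing three alternate sides to the apexes. Map each strip and half-strip onto its lens, by parametrizing both paths by the sum of the coordinates and interpolating linearly. This gives an equivariant map $\varphi$ to $\cI$.

Where the two paths agree, $\varphi$ collapses the transverse segments. These segments form a measured foliation outside the tiles, and $\varphi$ gives it an $\fa_+$-valued transverse measure. A lifted leaf meets each line of the split triangulation at most once, since $\gamma_{E,T}$ is injective.

There are no tiles near a marked point. The leaves there are peripheral, except at a puncture with $\lambda_p\neq0$, where they spiral. At such a puncture, cut the hole along a closed transversal. Its lifts are mapped to monotone lines.

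\smallskip\noindent\textbf{Step 3: pieces and leaves.}
By Poincar\'e recurrence for measured foliations \cite[Expos\'e 5]{FLP}, the leaves which start on tiles form finitely many bands of compact leaves. Each band ends on a tile or on $\partial^*$. Collapsing the leaves of these bands glues the tiles into a compact flat surface. Removing $\varepsilon$-neighbourhoods of its vertices leaves a subsurface of $\Sigma^\circ$, with one frontier component for each vertex.

Suppose a frontier component is not a curve. Then it cuts off a disc $O$, and $\varphi(\partial O)$ has diameter of order $\varepsilon$, because boundary lines are mapped monotonically. The lines of the split triangulation are also mapped monotonically, so they meet $O$ in arcs of length of order $\varepsilon$. Letting $\varepsilon\to0$, we see that $O$ contains no tile and no set of leaves of positive measure. We fill in all such discs. The other vertices are the nodes.

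The remaining leaves meet each lifted edge and each boundary line at most once. After discarding the peripheral ones, they straighten to an $\fa_+$-measured lamination.

\begin{prop}\label{prop:surjective}
These data form an untwisted lamination $L$, and $\sfx_\bullet(L)=\sfx$.
\end{prop}

\begin{proof}
By $(*)$, $\varphi$ is locally injective on the flat part away from the vertices. So the charts of adjacent tiles fit together to a Weyl structure. The link of an interior vertex which is not a node is mapped to a closed path without backtracking in a link of $\cI$. Its length is at least $2\pi$ by (B1). This is condition (1) of Definition \ref{def:piece}.

Let $q$ be a boundary point of a piece which is not a node. Near $q$ the boundary lies on some $\gamma_{E,T}$ such that no tile at $q$ shares an open set with $A_E$. On a boundary interval, take the boundary edge itself; its apartment has no crossing points. On a hole, take an edge far along the spiral and use Lemma \ref{lem:finite}.

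The building branches only along walls, so the boundary segments at $q$ are wall segments. Their directions are joined in the link of $A_E$ by a path of length at most $\pi$. With the link of the piece, this path forms a cycle. So the angle at $q$ is at least $\pi$, which is condition (2).

Suppose condition (3) fails along a hole line $z$. Then a flat strip runs along this line. The map $\varphi$ is locally isometric on the strip, hence isometric. Take an edge $E$ ending at $z$. A forward half of the hole line is mapped into $A_E$, and $\gamma_{E,T}$ leaves the hole line through the strip. So every nearby parallel line contains a point of $A_E$, and then a ray in $A_E$. By $(*)$ the crossing points of $A_E$ are unbounded, contrary to Lemma \ref{lem:finite}. Thus $L$ is a lamination.

The map $\varphi$ induces a map from the dual space $X$ to $\cI$ which preserves vector lengths of paths. By Proposition \ref{prop:embedding} and (B2), geodesics of $X$ minimize vector length. So a path in $X$ with monotone image is itself monotone. This applies to each $\gamma_{E,T}$.

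Let $T=(x,y,z)$ and $E=(y,z)$. From a point of $\gamma_{E,T}$, follow this path to the core, cross the core by a geodesic to the apex of $S_{x,T}$, and follow $\gamma_{(x,y),T}$ to $v_x$. Along this route $b_x\circ\varphi$ grows by the vector length. Hence $\beta_x=b_x\circ\varphi$ on $\gamma_{E,T}$, up to a constant depending only on $x$.

Now apply Proposition \ref{prop:path} to $\gamma_{E,T}$ twice: through $\varphi$, and through the embedding of Proposition \ref{prop:embedding}. It gives the same numbers $\deg\Delta(u)$ for $\sfx$ and for $\sfx_\bullet(L)$, at all the triangles around $x$ at once. So the face and edge coordinates agree.
\end{proof}

\begin{thm}[Proof in Section \ref{subsec:injective}]\label{thm:injective}
Two untwisted laminations with the same shear coordinates are equal.
\end{thm}

\begin{thm}\label{thm:main}
The map $\sfx_\bullet:\cL(\Sigma,\bR)\to\X(\bR^T)$ is an $MC(\Sigma)$-equivariant bijection.
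\end{thm}

\begin{proof}
By Proposition \ref{prop:surjective} and Theorem \ref{thm:injective}, the untwisted laminations correspond bijectively to $\mathcal{X}_+$. By (P4) and Lemma \ref{lem:Weyl}, each orbit of the Weyl groups meets $\mathcal{X}_+$ exactly once, and its points are distinguished by their Casimirs. These Casimirs are the tags. Equivariance holds because $\sfx_\bullet$ was constructed without choices.
\end{proof}

Theorem \ref{intro:building} follows from Proposition \ref{prop:embedding}, since the Weyl groups change the framing but not the holonomy.

\subsection{Relation to the rational unbounded $\fsl_3$-laminations}

\begin{prop}\label{prop:rational}
A lamination $L$ is integral (resp.\ rational) if and only if $\sfx_\bullet(L)$ is.
\end{prop}

\begin{proof}
By scaling and (P4), it suffices to treat integrality for untwisted $L$. We use the flat planes of Section \ref{subsec:planes}.

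Suppose $L$ is integral, and take the $v_z$ at lattice points. The plane containing $D(F')$ then has an integral atlas, with cone points at lattice points. So the heights of its folds are integers. These heights are the degrees of parameters of a realizing tuple.

Conversely, suppose $\sfx$ is integral, and lift it over the subfield $\bR((t^{-1}))$. All the apartments used are then glued along integral walls. The apexes and the cone points of the planes are lattice points, and the sides $\sigma_{E,T}$ lie on the integral grid of $A_E$. So the signs of Step 1 are constant on unit squares, and the $\gamma_{E,T}$ are lattice paths. The reconstructed lamination is integral.
\end{proof}

For $\fg=\fsl_3$, our rational laminations and those of \cite{IK22} are thus identified with the same tropical space, and hence with each other.

\begin{rem}
We indicate the dictionary, which is not used in any proof. An integral piece for $\fsl_3$ is tiled by unit equilateral triangles, and the dual graph is a web. Conditions (1) and (2) of Definition \ref{def:piece} exclude elliptic faces and boundary H-faces. Cores correspond to honeycombs and lenses to ladders. The face coordinate is $m_{(1,2)}-m_{(2,1)}$, which is $\pm n$ on a honeycomb of height $n$. The differences of the $m_i$ count oriented corner arcs.
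\end{rem}

\section{Proofs of the technical statements}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:realization}}\label{subsec:planes}

\noindent\textbf{Flat planes and their height maps.}
A \emph{flat plane} $\Pi$ is a complete simply connected Weyl surface without boundary, whose finitely many cone points have angles $2\pi+2\pi k/h$ with $k\geq1$. Let $e$ be the sum of these $k$. The plane is CAT(0). By Gauss--Bonnet, its circle at infinity consists of $2h+2e$ chambers $\kappa_0,\kappa_1,\dots$, which we number cyclically.

Fix $\zeta$ in the interior of $\kappa_0$. The \emph{height map} $\beta:\Pi\to\fa$ is defined by two conditions. On a sector of $\kappa_0$ it is a chart onto a translate of $\fa_+$. Along every ray to $\zeta$ it grows by the vector length. Any path along which $\beta$ grows by the vector length is called \emph{ascending}, and its reverse \emph{descending}.

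Let $p$ be close to a point $q$. The ray from $p$ to $\zeta$ either passes through $q$, or cuts off a thin flat triangle or half-strip with the ray from $q$. In the case of a triangle with third vertex $q'$ we have $\beta(p)=\beta(q')-(q'-p)^+$. This gives the following description.
\begin{enumerate}
\item[(a)] The map $\beta$ is continuous and piecewise a chart. At a smooth point it is a local chart, unless the ray to $\zeta$ starts along a wall. Such points form finitely many \emph{folds}. A fold lies over a line $\alpha_i=c$, and both of its sides are mapped into $\alpha_i\leq c$. It descends until it meets a cone point.
\item[(b)] At a cone point, the directions at angle at least $\pi$ from the ray form an arc of length at least $2\pi/h$. This arc meets at least three consecutive closed chambers, and $\beta$ maps each of them onto the germ of $-\fa_+$.
\end{enumerate}
By (a), a descending path in a regular direction never runs into a fold.

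A continuous map which is piecewise a chart changes along a path by at most the vector length. Comparing two such maps shows that $\beta$ is the only one which has the given form on the sector and admits an ascending path from every point to that sector. We refer to this as the \emph{characterization} of $\beta$.

\begin{lem}\label{lem:plane}
\begin{enumerate}
\item Near infinity, $\beta$ maps each of $\kappa_h,\dots,\kappa_{h+2e}$ onto $-\fa_+$. For $1\leq j\leq2e$ there is one unbounded fold between $\kappa_{h+j-1}$ and $\kappa_{h+j}$. It lies over a line $\alpha_{i_j}=c_j$, and the $i_j$ alternate. There are no other unbounded folds. Every cone point has $\ell\circ\beta\geq\min_j(c_j+c_{j+1})$.
\item Let $\Pi_j$ be the closure of the set of points with a descending path to the interior of $\kappa_{h+j}$, for $0\leq j\leq 2e$. These sets cover $\Pi$. For $j\leq j'$, two points $p\in\Pi_j$ and $p'\in\Pi_{j'}$ are equal if and only if
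\begin{equation}\label{eq:glue}
\beta(p)=\beta(p')\quad\text{and}\quad\alpha_{i_l}(\beta(p))\geq c_l\ \text{ for all }j<l\leq j'.
\end{equation}
\item Every alternating word $(i_1,\dots,i_{2e})$ occurs with every sequence $(c_1,\dots,c_{2e})\in\bR^{2e}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $e$. For $e=0$ we have $\Pi=\fa$.

(1) Choose a cone point minimizing $\ell\circ\beta$, and let $q\in\fa$ be its image. Descending rays from it meet no cone points, and the regular ones meet no folds. So three consecutive chambers from (b) extend to sectors, each mapped isometrically onto $q-\fa_+$. Identify these three sectors through $\beta$.

The quotient $\Pi'$ is a flat plane with $e-1$ in place of $e$. By the characterization, the induced map is its height map. Passing from $\Pi'$ back to $\Pi$ inserts two consecutive unbounded folds, say $j$ and $j+1$, with $c_j+c_{j+1}=\ell(q)$. This proves (1).

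(2) From a generic point, the ray to $\zeta$ extends backwards as a straight regular descending ray. So the $\Pi_j$ cover $\Pi$.

Let $p\in\Pi_j\cap\Pi_{j'}$ and $j<l\leq j'$. Continue the $l$-th fold upwards to $\zeta$. This path separates $\kappa_{h+j}$ from $\kappa_{h+j'}$, and $\alpha_{i_l}\circ\beta\geq c_l$ along it. It must contain $p$, or meet descending paths from points arbitrarily close to $p$. This gives \eqref{eq:glue}.

Conversely, assume \eqref{eq:glue}. The images of $p$ and $p'$ in $\Pi'$ satisfy the corresponding condition, so they coincide. Hence $p=p'$, or both lie in the three sectors. In the latter case, by transitivity and the implication just proved, \eqref{eq:glue} also holds for the indices of their sectors. Then $p$ and $p'$ lie on the folds between these sectors, and again $p=p'$.

(3) Choose $j$ minimizing $c_j+c_{j+1}$, and define $q$ by $\alpha_{i_j}(q)=c_j$ and $\alpha_{i_{j+1}}(q)=c_{j+1}$. Then $c_{j+1}\leq c_{j-1}$ and $c_j\leq c_{j+2}$ whenever these terms exist. Let $\Pi'$ realize the sequence with $c_j,c_{j+1}$ deleted. By (1) it has no cone point with $\ell\circ\beta<\ell(q)$.

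Take a sector of $\kappa_{h+j-1}$ in $\Pi'$ lying over $q'-\fa_+$, with $q'$ deep inside $q-\fa_+$. Enlarge it by moving $q'$ straight to $q$. Before $q'$ reaches $q$, the sector meets no cone point. A fold which it met would run along one of its sides to infinity. It would then be one of the folds of heights $c_{j-1},c_{j+2}$, which the inequalities exclude. So we obtain a sector over $q-\fa_+$.

Replace this sector by three copies, joined in a zigzag along their sides. This adds $2\pi/h$ to the angle at the apex. An ascending path which meets the sector can be rerouted through the apex. So the resulting map is the height map of the new plane, and it has the required folds.
\end{proof}

\noindent\textbf{Positive galleries.}
Consider a closed gallery of flags $(C_k)_{k\in\bZ/(2h+2e)}$ whose types alternate. Call it \emph{positive} if, up to the action of $G(K)$,
\begin{equation}\label{eq:gallery}
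C_0=B^+,\qquad C_{h+j}=g_jB^-,\qquad g_j=x_{i_1}(a_1)\cdots x_{i_j}(a_j)\qquad(0\leq j\leq2e)
\end{equation}
with all $a_j>0$. The other flags lie on minimal galleries to $B^+$, and are determined by these.

This notion is invariant under shifting the index. Indeed, put $i=i_1$, so that $C_1=s_iB^+$ and $C_{h+2e+1}=g_{2e}s_iB^-$. The element $y_i(1/a_1)x_i(-a_1)$ sends $C_1$ to $B^+$, and sends $C_{h+j}$ to $y_i(1/a_1)x_{i_2}(a_2)\cdots x_{i_j}(a_j)B^-$. Move $y_i$ to the right by (P1), and for the last flag use $y_i(b)s_iB^-=x_i(1/b)B^-$. The result again has the form \eqref{eq:gallery}.

\begin{prop}\label{prop:plane}
Let $\Pi$ be a flat plane, and let \eqref{eq:gallery} be a positive gallery with $\deg a_j=c_j$. Then $\Pi$ embeds in $\cI$, preserving $d$ and sending each $\kappa_k$ to $C_k$.
\end{prop}

\begin{proof}
Put $f(p)=g_j\beta(p)$ for $p\in\Pi_j$. By (B3), $g_jq=g_{j'}q$ if and only if $\alpha_{i_l}(q)\geq c_l$ for $j<l\leq j'$. So $f$ is a well-defined embedding by Lemma \ref{lem:plane}(2), and $b_{C_0}\circ f=\beta$. It sends $\kappa_k$ to $C_k$; here note that $\Pi_0$ contains sectors of $\kappa_0,\dots,\kappa_h$, and similarly for $\Pi_{2e}$.

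Now start from $C_k$ in place of $C_0$. Shift invariance and Lemma \ref{lem:plane}(3) give a second embedded plane. It has the same chambers at infinity, and $b_{C_k}$ restricts to its height map. Two sectors of the same chamber share a subsector, so the sum of the two planes has only finitely many points at infinity. By Lemma \ref{lem:cycle} the planes coincide. Hence $b_{C_k}\circ f$ is the height map of $\Pi$ for $\kappa_k$, for every $k$.

By (B2), every ray to the interior of a chamber therefore has monotone image. Each geodesic segment of $\Pi$ extends to a ray, which is a limit of such rays. Since $d(p,\cdot)$ is continuous, by the argument for (a), the map $f$ preserves $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}(1)]
First suppose that the arcs of $D$ are straight. Attach a perpendicular half-strip to each outer side of each edge, and a quadrant to each side of each ray. Extend the charts over them. Fill each gap at a vertex with a wedge. Compatibility of the charts prescribes its angle modulo $2\pi/h$, and we take it to be at least $2\pi$. This gives a flat plane $\Pi$. All outer angles of $D$ are at least $\pi$, so $D$ is convex in $\Pi$.

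Any two rays of $D$ are joined by a geodesic line. So they end in chambers which are at least $h$ steps apart in both directions. Let the first ray end in $\kappa_0$, and apply Proposition \ref{prop:plane}. It realizes $D$ by a subtuple $\xi$ of a positive gallery. Consecutive members of $\xi$ after the first differ by blocks of at least $h$ consecutive factors in \eqref{eq:gallery}. So $\xi$ is positive.

Let $\xi'$ be positive with the same tropicalization. After conjugation by $H(K)$, its elements of $U_{>0}$ have the same tropicalizations as these blocks. By (P1) they factor along the same words, with the same degrees. Proposition \ref{prop:plane} applies to the new gallery, so $\xi'$ realizes $D$.

If the arcs are not straight, realize the straightened diagram. Then replace each arc by the given increasing path in an apartment containing it. Geodesics still have monotone images, since subpaths of monotone paths are monotone.
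\end{proof}

\begin{lem}\label{lem:reroute}
Let $D'$ be a diagram contained in a diagram or flat plane $D$. Suppose that the frontier of each component of $D\setminus D'$ lies on a single monotone path of $D$ contained in $D'$. Then the inclusion preserves $d$.
\end{lem}

\begin{proof}
By the realizations just constructed and (B2), geodesics minimize vector length in both $D$ and $D'$. Take a geodesic of $D$ with ends in $D'$. Each of its excursions from $D'$ can be replaced by a part of one of the monotone paths, of the same vector length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}(2)]
Factor the elements of $U_{>0}$ defining the tuple along one alternating word, adding a last factor if the length is odd. This places the tuple in a positive gallery. Lemma \ref{lem:plane}(3) and Proposition \ref{prop:plane} give an embedded plane.

From a base point, draw rays to the barycentres of the chambers of the tuple. Let $D$ be the convex hull of their points at a large distance, together with the rays beyond these points. Each side of $D$ is mapped to an increasing path in the apartment of its two flags. Now apply Lemma \ref{lem:reroute}.
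\end{proof}

\subsection{Proof of Proposition \ref{prop:path}}\label{subsec:path}
By (P1), $uB^-=vB^+$ for some $v\in U^-_{>0}$. Then $\gamma$ is the image under $v$ of an increasing path in $\fa$. Choose points $q_0,\dots,q_N$ in order on this path, including its ends, with steps at most $\delta$. Repeat each point more times than the length of the words in $J(\Delta)$. Put $\pi_k=b_x(vq_k)$.

Let $n_k\in U_{>0}$ have all its parameters of type $i$ equal to $t^{\alpha_i(q_k)}$. By (P1) we can write
\[
v\,n_0\cdots n_k=A_kh_kV_k,\qquad A_k\in U_{>0},\quad h_k\in H(K),\quad V_k\in U^-_{>0}.
\]
By (B3), the product $n_0\cdots n_k$ fixes $q_k$. We claim that $V_k$ does too.

For each $i$, write $n_k$ along the reduced word ending in $i$. Its last factor is $x_i(a)$ with $\deg a=\alpha_i(q_k)$. Project to the rank one Levi factor. By (P1), the parameters of type $i$ of $V_k$ have sum $b/(1+ab)<1/a$ for some $b>0$. The claim follows from (B3).

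Therefore $vq_k=A_kh_kq_k$. This gives $\pi_k=h_kq_k$ and $vq_k=A_k\pi_k$. Now factor
\begin{equation}\label{eq:factor}
u=A_0\cdot(A_0^{-1}A_1)\cdots(A_{N-1}^{-1}A_N)\cdot(A_N^{-1}u).
\end{equation}

The factor $A_{k-1}^{-1}A_k$ is obtained by moving $V_{k-1}$ through $n_k$ and conjugating the upper triangular part by $h_{k-1}$. The first operation multiplies parameters by boundedly many factors $(1+ab)^{\pm1}$. Each has degree $O(\delta)$, because $V_{k-1}$ fixes $q_{k-1}$. So this factor lies in $U_{>0}$, and its parameters of type $i$ have degree $\alpha_i(\pi_{k-1})+O(\delta)$.

The last factor lies in $U_{>0}$ as well, since $uB^-=vB^+=A_Nh_NV_NB^+$. The end $vq_N$ of $\gamma$ lies in $A(x,z)=u\fa$, so $u\pi_N=A_N\pi_N$. By (B3), the parameters of type $i$ of $A_N^{-1}u$ have degree at most $\alpha_i(\pi_N)$. In the same way, those of $A_0$ have degree at most $\alpha_i(\pi_0)$.

Expand $\Delta(u)$ along \eqref{eq:factor} by (P2). There is no cancellation, and every monomial has a bounded number of factors. Hence $\deg\Delta(u)=m_\Delta(b_x\circ\gamma)+O(\delta)$. For the lower bound, the repetitions allow each letter of a word to be taken from a different factor. Let $\delta\to0$. \qed

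\subsection{Proof of Lemma \ref{lem:core}}\label{subsec:cores}
(1) Treat one triangle $T$ in each orbit. Its flags realize a geodesic diagram, which is a disc or a point with three tails. For a side $E$, the intersection with $A_E$ is a lens by Lemma \ref{lem:consequences}(3). The side of the diagram runs along one of the two boundary arcs of each disc of the lens. Delete these open discs together with these open arcs.

By Lemma \ref{lem:reroute}, the result is still realized. Its new side is its whole intersection with $A_E$. It is therefore the only monotone path between the two rays, and so is a geodesic. Do this for all three sides and remove the tails. This defines $\core_T$.

If $\core_T$ is a point, it is the apex of all three sectors, by (B3) and Proposition \ref{prop:path} for $\chi_i$. Otherwise, let $q\in S_{x,T}$ be its corner at $x$, and suppose $q$ is not the apex. Then the chambers at $q$ which point away from $x$, in the two adjacent apartments, share a vertex. So the directions of the two sides at $q$ are joined, in the links of these apartments, by a path of length at most $2\pi/h$.

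The link of $\core_T$ is a second path between them. It shares no segment with the first, and has length at most $\pi$ by Gauss--Bonnet. Since $\pi+2\pi/h<2\pi$, this contradicts (B1).

(2) Let $p\in A(y,z)\cap A(y',z')$, and let $(y'',z'')$ be an edge between these two. We may assume that $y,y'',y',z',z'',z$ are in weak cyclic order. For the functions of (B2), the combination
\[
g_{yz}+g_{y'z'}-g_{yz'}-g_{y'z}
\]
is constant on $\cI$. In a diagram realized by these flags, the geodesics from $y$ to $z'$ and from $y'$ to $z$ meet. Evaluating at a common point shows that the constant is non-negative. Hence $p\in A(y,z')\cap A(y',z)$.

By the last assertion of (B3), based at $y$ and at $y'$, we get $p\in A(y,z'')\cap A(y',z'')$. Based at $z''$, it then gives $p\in A(y'',z'')$.

(3) Realize a geodesic diagram by the vertices of a large finite union of triangles. By Lemma \ref{lem:consequences}(2), the interior of $\core_T$ lies in the image of the geodesic triangle spanned by the rays of $T$. These geodesic triangles have disjoint interiors, and so do the cores.

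Let $p$ be an interior point of $\core_T$ lying in some $A_E$, and let $E_0$ be the side of $T$ facing $E$. The geodesics from $p$ to the two ends of $E$ form a monotone path. Both of them meet the geodesic of $E_0$. By (B2) we get $p\in A_{E_0}$, contrary to (1). \qed

\subsection{Proof of Lemma \ref{lem:finite}}\label{subsec:finite}

\noindent\textbf{Tracks.}
Travel through the dual tree, orienting each edge crossed from right to left. Consider the line of $A_E$ on which the $i$-th coordinate has a generic value $c$. In the next triangle, we let it turn left if $c$ exceeds the $i$-th coordinate of the left apex. It turns right if $c$ is less than that of the right apex, and otherwise it stops. Continuing in both directions gives a path in the dual tree, a \emph{track of type $i$}.

The run of a point is the common part of its two tracks. If neither track stops, the point is crossing exactly when its tracks cross. Two tracks of the same type never cross, because the order of their values is preserved.

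Choose the coordinates equivariantly and let $M$ be large. A track with $|c|>M$ at some edge turns around one end of that edge, in both directions, for a full turn or up to the boundary. A full turn around a puncture $p$ changes $c$ by plus or minus a simple root evaluated on $\lambda_p$. So such a track closes up, or spirals forever in one direction. Since $\lambda_p$ is dominant, \emph{endless spirals into $p$ have the same sense of rotation for both types}.

\smallskip\noindent\textbf{Classification.}
Modulo $\Gamma$, the first return map to the region $|c|\leq M$ is an injective, partially defined, piecewise translation with finitely many pieces. Complete it to an interval exchange. An interval exchange splits into finitely many periodic and minimal components. In a minimal component, return times to any subinterval are bounded \cite[Section 14.5]{KH}. Consequently the tracks, read as words in the directed edges of the dual graph of $\tri$, fall into finitely many classes of two kinds:
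\begin{enumerate}
\item[(i)] one finite word, possibly continued at either end by an endless spiral;
\item[(ii)] a minimal subshift, possibly periodic.
\end{enumerate}

\noindent\textbf{Bounds.}
Suppose there are crossing points with arbitrarily long runs. We may assume that their tracks of each type lie in a fixed class.

If both classes are of kind (ii), they share arbitrarily long words, so the two subshifts are equal. Take the track of type $2$ along the run and one more step at each end. This word also occurs in a track of type $1$. Then two tracks of type $1$ cross, which is impossible.

If one class is of kind (i), a long run contains many turns of an endless spiral. The other track is then a peripheral loop, or is itself in an endless spiral there. As the senses of rotation agree, the two tracks never separate in one direction. So the point is not crossing, again a contradiction.

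Let $N$ bound the lengths of the runs. If one coordinate of a point of $A_E$ is large enough in absolute value, its track keeps to the same side for more than $N$ steps in both directions, or up to the boundary. All ends decided within this distance have the same sign. So the point is not crossing. \qed

\subsection{Proof of Theorem \ref{thm:injective}}\label{subsec:injective}
Let $L,L'$ be untwisted with the same coordinates. Choose one positive lift, and let $f:X\to\cI$ and $f':X'\to\cI$ be given by Proposition \ref{prop:embedding}. For a lifted edge $E=(y,z)$, let $Q_E$ be the set of points of pieces of $X$ which $f$ sends into $A_E$.

\begin{lem}\label{lem:area}
The area of $Q_E$ is finite. It is zero if $E$ is a boundary edge.
\end{lem}

\begin{proof}
Consider a disc of the lens $f(D(F'))\cap A_E$, for any finite $F'$ containing $y,z$. It lies in a single piece. The geodesic $\sigma$ from $y$ to $z$ passes through its two extreme points.

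Suppose an open arc of $\sigma$ between these points lies on a boundary line. This arc runs along the boundary of the disc. It contains no node, because a boundary line leaves the piece at a node. At each of its points, the disc and the piece have the same angle. In $A_E$ the arc is an increasing staircase, whose corners have angles alternately $\pi-\pi/h$ and $\pi+\pi/h$. The first kind is forbidden by Definition \ref{def:piece}(2). So the arc has at most one point of angle different from $\pi$, and that angle is $\pi+\pi/h$.

Such an arc cannot join the two extreme points, since the disc lies in the parallelogram they span. For a boundary edge, all of $\sigma$ lies on a boundary line, so there are no discs. In general, $\sigma$ follows hole lines outside a compact set. Every period of a hole line contains a cut point or an angle greater than $\pi$, so a disc reaches only boundedly far along it. Hence all the discs, for all $F'$, lie in one bounded part of $A_E$.
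\end{proof}

\noindent\textbf{The pieces.}
The group $\Gamma$ acts freely on the pieces minus their nodes, and there are finitely many orbits of edges. So the integral of $\#\{E\mid p\in Q_E\}$ over the quotient is a finite sum of areas of sets $Q_E$. By Lemma \ref{lem:area}, almost every point $p$ of a piece lies in only finitely many $Q_E$, all with $E$ interior.

Take a finite union of triangles whose hull contains $p$ and which has all these edges as diagonals. Lemma \ref{lem:consequences}(2) for this polygon gives $f(p)\in f'(X')$.

So for each piece $P$ of $X$, the image $f(P)$ lies in the closure of $f'(X')$. This closure embeds in the completion of $X'$, which is tree-graded with the same pieces. Since $P$ has no cut point, $f(P)$ lies in the image of a single piece $P'$. By symmetry, $f(P)=f'(P')$. Thus $\iota=f'^{-1}\circ f$ is an equivariant isomorphism between the pieces of $X$ and those of $X'$. With the normalizations given by $\xi$, it preserves every $\beta_z$.

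For $z\in F$, the geodesics from $P$ to $z$ leave $P$ through one node, the \emph{gate} of $z$. It is the point of $P$ at which $\ell\circ\beta_z$ is largest. The only exception is a hole line contained in $\partial P$; then there is no largest value, and we count the line as its own gate. So $\iota$ preserves the nodes, and the division of $F$ belonging to each node.

These divisions determine the lifted frontier components. Hence corresponding subsurfaces are isotopic. The homeomorphism induced by $\iota$ lifts equivariantly and preserves every lifted frontier component and boundary line. It is therefore homotopic to the identity as a map of pairs, and so isotopic to it. Thus $L$ and $L'$ have the same flat pieces.

\smallskip\noindent\textbf{The measured laminations.}
Three distinct elements $y,z,w\in F$ have a \emph{centre} in $X$. It is the piece in which they have three different gates, if there is one. Otherwise it is the common point of the three geodesics between them. Which case occurs is the same for $L$ and $L'$. In the second case, both $\alpha_i\circ\beta_y$ attain their maximum on $[v_z,v_w]$ at the centre. So the value of $\beta_y$ there is determined by $\xi$, by Proposition \ref{prop:path}.

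Consider the part of $[v_y,v_z]$ between the centres of $(y,z,w)$ and $(y,z,w')$, and suppose that the first centre comes first. This order and the vector length of this part are the same for $L$ and $L'$. So are the contributions of the pieces to it. The remainder is the measure of the set of leaves which separate $\{y,w\}$ from $\{z,w'\}$. These boxes generate the Borel sets of leaves and determine the measure. Hence $\mu=\mu'$. \qed

\appendix
\section{Positive configurations and buildings}\label{sec:app}

Let $K$ be the ordered field of Hahn series with real coefficients and real exponents in an infinitely large variable $t$. Let $\deg:K^\times\to\bR$ be the leading exponent. Let $G$ be the split adjoint group of $\fg$, with Borel subgroups $B^\pm$, unipotent radicals $U$ and $U^-$, torus $H$, and simple root subgroups $x_i,y_i$. Let $\rho^\vee\in\fa$ be defined by $\alpha_i(\rho^\vee)=1$.

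\subsection{Total positivity}
See \cite{Lus,BZ97,BZ01}.

\smallskip\noindent\textbf{(P1)}
The semigroup $U_{>0}$ consists of the products $x_{i_1}(a_1)\cdots x_{i_h}(a_h)$ along either reduced word of $w_0$, with positive \emph{parameters} $a_k\in K$. Their degrees form the \emph{tropicalization} of the element. The change of reduced word is a subtraction-free birational map.

Products along any longer alternating word also lie in $U_{>0}$. Through braid moves and the substitution $(a,b)\mapsto(a+b,a/b)$, the product map becomes a coordinate projection. So if two elements have the same tropicalization, a factorization of one gives a factorization of the other with the same degrees.

We define $U^-_{>0}$ similarly, and have $U^-_{>0}B^+=U_{>0}B^-$. For $i\neq j$, the subgroups $y_i$ and $x_j$ commute. Moreover,
\[
y_i(b)\,x_i(a)=x_i\Big(\frac{a}{1+ab}\Big)\,\alpha_i^\vee(1+ab)^{-1}\,y_i\Big(\frac{b}{1+ab}\Big).
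\]

\noindent\textbf{(P2)}
Let $\chi_i(u)$ be the sum of the parameters of type $i$. Fix a reduced word of $w_0$, and for $1\leq k\leq h$ let $\Delta_k$ be the generalized minor $\Delta_{\varpi_{i_k},\,s_{i_1}\cdots s_{i_k}\varpi_{i_k}}$ on $U$. The $\Delta_k$ form a positive chart of $U$. In particular, their degrees determine the tropicalization.

Each $\Delta$ among the $\chi_i$ and $\Delta_k$ has a finite set $J(\Delta)$ of words of a common length $k$, with the following property. For any word $(i_1,\dots,i_N)$, the function $\Delta(x_{i_1}(a_1)\cdots x_{i_N}(a_N))$ is a combination, with positive coefficients, of exactly those monomials $a_{l_1}\cdots a_{l_k}$ for which $l_1\leq\dots\leq l_k$ and $(i_{l_1},\dots,i_{l_k})\in J(\Delta)$.

\subsection{The cluster variety of the pair $(\fg,\Sigma)$}
See \cite{FG06,GS18,GS19}.

\smallskip\noindent\textbf{(P3)}
A tuple of flags is \emph{positive} if it is $G(K)$-equivalent to $(B^+,B^-,u_1B^-,u_1u_2B^-,\dots)$ with all $u_k\in U_{>0}$. Its tropicalization is that of $(u_k)_k$ modulo conjugation by $H$. These notions are compatible with cyclic shifts and with passing to subtuples.

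A positive $K$-point of $\X$ is a conjugacy class of pairs $(\hol,\xi)$. Here $\hol:\Gamma\to G(K)$ is a homomorphism, and $\xi$ is an equivariant map from $F$ to flags which is positive on cyclically ordered tuples. Every real tropical point is the tropicalization of such a pair, which we call a \emph{positive lift}.

A triangulation gives a chart of the positive atlas which contains the cluster charts. Its coordinates are positive coordinates on $U/H$ for each triangle, and the ratios $\chi_i(u_2)/\chi_i(u_1)$ for the quadrilateral around each interior edge. Thus a real tropical point is the same as a $\Gamma$-invariant family of tropical configurations, indexed by the finite subsets of $F$ and compatible with restriction.

\smallskip\noindent\textbf{(P4)}
The monodromy around a puncture $p$ preserves the framing flag, and so defines an element of $H$. The values of the simple roots on it are monomials in cluster coordinates. Its tropicalization in $\fa$ is the \emph{Casimir} at $p$.

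One copy of $W$ for each puncture acts by positive birational maps. These copies commute and are compatible with $MC(\Sigma)$. The copy at $p$ acts in the standard way on the Casimir at $p$ and fixes the other Casimirs. The reflection $s_i$ replaces the framing flag by an invariant flag in the same $i$-th panel, and does not change the holonomy.

\subsection{The building}
See \cite{BT,Par00,KLP}.

\smallskip\noindent\textbf{(B1)}
The building $\cI$ of $G(K)$ is a CAT(0) space whose apartments are copies of $\fa$. Its links are metric graphs of girth $2\pi$, whose vertices are the wall directions. Its chambers at infinity are the flags. Two opposite flags $x,y$ span a unique apartment $A(x,y)$, and we identify $A(B^+,B^-)$ with $\fa$.

\smallskip\noindent\textbf{(B2)}
The vector distance is $d(p,q)=(q-p)^+$, computed in any apartment containing $p$ and $q$. Each flag $x$ has a Busemann map $b_x:\cI\to\fa$, defined up to a constant. It is a chart on every apartment containing $x$ at infinity, and sends the sectors of $x$ to translates of $\fa_+$. We normalize $b_{B^+}$ by $b_{B^+}(uq)=q$ for $u\in U$ and $q\in\fa$. For every path from $p$ to $q$,
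\[
b_x(q)-b_x(p)\ \leq\ d(p,q)\ \leq\ \text{the vector length of the path}.
\]

For opposite flags $y,z$ there is a constant such that $g_{yz}=\mathrm{const}-\langle\rho^\vee,b_y+b_z\rangle$ is non-negative and vanishes exactly on $A(y,z)$. It follows that a monotone path with both ends in an apartment lies in that apartment, and is increasing there for a suitable chamber.

\smallskip\noindent\textbf{(B3)}
In $\fa$, the element $x_i(a)$ fixes exactly the half-plane $\alpha_i\geq\deg a$, and $y_i(a)$ fixes exactly $\alpha_i\leq-\deg a$. If $u\in U$ fixes $q$, then $\deg\chi_i(u)\leq\alpha_i(q)$. Hence a product of elements $x_i(a)$ with $a>0$ fixes $q$ if and only if every factor does.

In particular, for $u\in U_{>0}$, the intersection $\fa\cap u\fa$ is the sector $\{\alpha_i\geq\deg\chi_i(u),\ i=1,2\}$. For a positive quadruple $(x,y,y'',y')$ this gives $A(x,y)\cap A(x,y')\subset A(x,y'')$.

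\end{document}
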